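\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sfs}{\mathsf s}
\newcommand{\bw}{\mathbf w}
\newcommand{\bL}{\mathbf L}
\newcommand{\bG}{\mathbf G}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bfe}{\mathbf e}

\title{Sharpening the Holographic Needle:\\ Twisted Moduli Lift Every Light Higher Spin Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which currents of a symmetric orbifold survive a single-trace twisted modulus at leading order in conformal perturbation theory, for an arbitrary compact unitary $\N=(2,2)$ seed. Every single-trace quasi-primary of spin greater than two is lifted. If the seed has $c<6$ and no free fermions, and the modulus has twist $n$, then the only surviving currents of spin less than $N-n+2$ are $\N=2$ descendants of the vacuum. This holds at finite $N$, includes multi-trace currents, and covers all $ADE$ minimal models. For these models the linear growth of the bound with $N$ is optimal.
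\end{abstract}

\tableofcontents

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena} relates large-$N$ conformal field theories to quantum gravity in anti-de Sitter space. For the bulk to be described by supergravity, single-trace operators of spin greater than two must be heavy \cite{HPPS}. A symmetric orbifold
\be
{\rm Sym}^N(X)=X^N/S_N
\ee
is far from meeting this requirement. Its light spectrum has Hagedorn growth \cite{Keller}, and every holomorphic field of the seed $X$ gives a conserved single-trace current. If there is a supergravity point on its moduli space, all the higher spin currents have to be lifted on the way there.

Belin, Benjamin, Castro, Harrison and Keller \cite{Needle} proposed that such a point exists when $X$ is an $\N=2$ minimal model. They established two facts: the elliptic genus grows slowly, and there is always a single-trace modulus in a twisted sector. The second fact means that the copies can be coupled. It leaves open whether the coupling breaks the higher spin symmetry completely.

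So far this question has been studied one spin at a time. For $X=T^4$, Gaberdiel, Peng and Zadeh \cite{GPZ} diagonalized the lifting matrix at low spin, and evaluated parts of it at higher spin. The closest work to ours is that of Apolo, Belin, Bintanja, Castro and Keller \cite{Apolo}. For $\N=2$ seeds they showed that the unprotected currents of spin $2$, $5/2$ and $3$ built from the superconformal generators are lifted, and they stressed that the general statement was only an expectation. Tensor products of minimal models were examined in \cite{Stranger}, and similar checks for coupled Virasoro minimal models appear in \cite{AB}. The number of currents grows rapidly with the spin, and no finite computation of this kind can exclude a survivor. Nor can one assume that whatever may lift does lift, since this fails for $1/4$-BPS states of ${\rm Sym}^N(T^4)$ \cite{Fate}. In this paper we treat all spins and all seeds at once.

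\subsection*{Summary of results}

Let $X$ be a compact unitary $\N=(2,2)$ SCFT of central charge $c$, and deform ${\rm Sym}^N(X)$ by a single-trace modulus of twist $n\geq2$ with coupling $\lambda$. We prove the following.
\begin{enumerate}
\item Every single-trace quasi-primary current of spin $h\geq2$, other than the stress tensor, fails to be conserved. If $X$ has no holomorphic fields of weight $1/2$, the surviving single-trace currents form the $\N=2$ algebra or, only at $c=6$, the small $\N=4$ algebra.
\item For such seeds and any $N\geq n$, every current of spin $h<N-n+2$ orthogonal to the vacuum module of this algebra has a strictly positive anomalous dimension at order $\lambda^2$. The anomalous dimensions remain positive in the planar limit.
\end{enumerate}
For the minimal models, this replaces the existence of a modulus shown in \cite{Needle} by a complete determination of the light currents it preserves.

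The proof is in the spirit of the Coleman--Mandula theorem \cite{CM}. A twist field joins strings, as in matrix string theory \cite{DVV}, and we show that this process cannot conserve a higher spin charge. The new ingredients are a continuous family of joining processes supplied by spectral flow, and a positivity argument that reduces all spins to spin four.

Our theorems are exact statements about an operator in the undeformed orbifold. They translate into anomalous dimensions through the standard formula of conformal perturbation theory. They do not control large $\lambda$, and so do not prove that a supergravity point exists.

Section~\ref{sec:aspects} collects the background. Section~\ref{sec:single} classifies the surviving single-trace currents. Section~\ref{sec:chiral} extends the result to multi-trace currents and applies it to examples. Three derivations are given in the appendices.

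\section{Aspects of deformed symmetric orbifolds}\label{sec:aspects}

\subsection{The seed and its currents}

Let $V$ be the space of holomorphic NS fields of $X$. It is a unitary vertex superalgebra with a unique vacuum and finite-dimensional weight spaces. We identify fields with states, and expand a field of weight $h$ as
\be
w(z)=\sum_j w_{(j)}z^{-j-1}=\sum_p w_p\,z^{-p-h}\,.
\ee
The $w_{(j)}w'$ with $j\geq0$ are thus the coefficients of the poles in the OPE. The space $V$ contains the $\N=2$ generators $J,G^\pm,T$, normalized by
\be
\begin{gathered}
[J_p,J_{p'}]=\tfrac c3\,p\,\delta_{p+p'}\,,\qquad [J_p,G^\pm_r]=\pm G^\pm_{p+r}\,,\\
\{G^+_r,G^-_s\}=2L_{r+s}+(r-s)J_{r+s}+\tfrac c3\left(r^2-\tfrac14\right)\delta_{r+s}\,.
\end{gathered}
\ee
It may contain any number of further fields.

Spectral flow by $\eta$ acts as
\be
(h,Q)\mapsto\left(h+\eta Q+\tfrac c6\eta^2,\;Q+\tfrac c3\eta\right),\qquad G^\pm_r\mapsto G^\pm_{r\mp\eta}\,.
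\ee
Writing $J=i\sqrt{c/3}\,\partial H$, the flowed vacuum is $U_\eta=e^{i\eta\sqrt{c/3}\,H}$. Neutral bosonic fields are local with respect to $U_\eta$ for every real $\eta$.

The holomorphic fields of ${\rm Sym}^N(X)$ form the space $(V^{\otimes N})^{S_N}$. Each $w\in V$ gives a single-trace current $\bw=\sum_{i=1}^N w^i$, where $w^i$ acts on the $i$-th copy. We use boldface for such sums throughout.

\subsection{Twisted sector moduli}\label{sec:moduli}

Consider the sector twisted by $g=(1\,2\cdots n)$, and call the other $N-n$ copies spectators. States of the $n$ twisted copies are states of the seed on the cover $z=t^n$, in the NS sector for odd $n$ and the Ramond sector for even $n$ \cite{LM,BDM}. Let $w^{[z]}(t)$ denote $w$ inserted at $t$, with $z$ as its local coordinate. For a primary this is $(dz/dt)^{-h}w(t)$. On the twisted copies,
\be\label{cover}
\bw_{(j)}=\oint_{t=0}\frac{dz}{2\pi i}\,z^j\,w^{[z]}(t)\,.
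\ee
In particular
\be\label{modes}
\bJ_p=J_{np}\,,\qquad \bG^\pm_r=\frac1{\sqrt n}G^\pm_{nr}\,,\qquad \bL_p=\frac1nL_{np}+\frac c{24}\Big(n-\frac1n\Big)\delta_{p}\,.
\ee
All weights in the twisted sector are therefore positive.

A single-trace modulus of twist $n$ is a Hermitian operator
\be\label{modulus}
\cO=\frac1{\sqrt\nu}\sum_g\cO_g\,,\qquad \cO_g=\bG^-_{-1/2}\bar\bG^-_{-1/2}\,\chi+\bG^+_{-1/2}\bar\bG^+_{-1/2}\,\chi'\,.
\ee
The sum runs over the $\nu$ cycles of length $n$, the $\cO_g$ are permuted by $S_N$ and have unit norm, and the spectators are in the vacuum. Here $\chi\neq0$ is a $(c,c)$ primary with $Q=\bar Q=1$, and $\chi'$ is the $(a,a)$ primary required by Hermiticity. Moduli of type $(c,a)$ are brought to this form by the right-moving mirror map.

By \eqref{modes}, the cover state $\chi$ is annihilated by $G^+_{-n/2}$ and $G^-_{n/2}$. It is therefore the flow by $(n-1)/2$ units of a state $\phi$ with $h=Q/2$, which by unitarity is a chiral primary \cite{LVW}. Its charge is
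\be\label{q}
q=1-\frac c6(n-1)\geq0\,.
\ee
This is the bound $c\leq6$ of \cite{Needle}. Since $c\geq1$, it also gives $n\leq7$.

\subsection{Lifting of currents}\label{sec:lifting}

We add $\lambda\sqrt N\int d^2x\,\cO$ to the action. To first order, and up to a sign, a holomorphic field $W$ then obeys \cite{FGK,GPZ}
\be\label{S}
\bar\partial W=\pi\lambda\sqrt N\,\cS W\,,\qquad \cS W=\sum_{j\geq0}\frac{(-1)^j}{j!}\,\bL_{-1}^{\,j}W_{(j)}\cO=-\oint_0\frac{dz}{2\pi i}\,\cO(z,0)\,W(0)\,.
\ee
Since $\|\bar\partial W\|^2=2\bar h\|W\|^2$, the matrix of anomalous dimensions at order $\lambda^2$ is
\be\label{gamma}
\gamma=\frac{\pi^2\lambda^2N}{2}\,\cS^\dagger\cS\,.
\ee
We say that $W$ \emph{survives} if $\cS W=0$. On the orthogonal complement of the survivors, $\gamma$ is strictly positive. We need three properties of $\cS$.

First, $\cS$ is a contour integral, so it acts as a derivation of the OPE. The survivors are therefore closed under derivatives and under all products $W_{(j)}W'$. They are closed under conjugation because $\cO$ is Hermitian. They include the total $\N=2$ generators, as one checks directly from \eqref{S}.

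Second, $\cS=\nu^{-1/2}\sum_g\cS_g$, where the terms map to orthogonal sectors and $\cS_g$ acts as the identity on the spectators. A symmetric $W$ survives if and only if $\cS_gW=0$ for one $g$. Define
\be\label{g}
\sfs(w)=\cS_g\,(w^1+\dots+w^n)\,,\qquad \fg=\ker\sfs\subset V\,.
\ee
Then $\bw$ survives exactly when $w\in\fg$, and $\fg$ does not depend on $N$. For $j\geq0$, the product $\bw_{(j)}\bw'$ is the single-trace current of $w_{(j)}w'$. Hence \emph{$\fg$ is closed under derivatives, conjugation and the poles of the OPE}. As it contains $T$ and $J$, it is graded by weight and charge and is spanned by quasi-primaries and their derivatives.

Third, the two terms of $\cO_g$ give separate conditions. The mode $\bar\bG^+_{1/2}$ commutes with all left-moving operators, and maps $\cO_g$ to a nonzero multiple of $v=\bG^-_{-1/2}\chi$. Applying it to $\sfs(w)=0$ gives
\be\label{conserved}
\bw_{(0)}\,v=\bL_{-1}x_w\,,\qquad x_w=\sum_{j\geq1}\frac{(-1)^{j+1}}{j!}\,\bL_{-1}^{\,j-1}\bw_{(j)}v\,.
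\ee
Applying $\bar\bG^-_{1/2}$ gives the same equation for $v'=\bG^+_{-1/2}\chi'$.

\section{The fate of single-trace currents}\label{sec:single}

\subsection{Higher spin charges of a string}

Let $w\in V$ be a neutral bosonic field of weight $h$. Its zero mode on the cylinder, $\oint\frac{d\rho}{2\pi i}\,w^{[\rho]}$ with $\rho=\log t$, acts on the flowed vacuum $U_\eta$ as a number $P_w(\eta)$. Spectral flow shifts $J$ on the cylinder by the constant $c\eta/3$, so
\be\label{P}
P_w(\eta)=\big\langle e^{\eta J_1}w\big\rangle_{\rm cyl}\,,
\ee
where the bracket is the vacuum expectation value on the cylinder. Since $J_1$ lowers the weight by one, $P_w$ is a polynomial of degree at most $h$. For example,
\be\label{PT}
P_J(\eta)=\frac c3\,\eta\,,\qquad P_T(\eta)=\frac c6\Big(\eta^2-\frac14\Big)\,.
\ee

\begin{proposition}\label{prop:zeros}
Let $w\in\fg$ be a neutral bosonic field of weight $h\geq2$. Then $P_w$ vanishes to order at least $h-1$ at both $\eta=\frac12$ and $\eta=-\frac12$. In particular, $P_w=0$ if $h\geq3$.
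\end{proposition}

The last statement follows from the first because $2h-2>h$. The proof is in Appendix~\ref{app:string}, and the idea is as follows. A string of length $\alpha$ in the state $U_\eta$ carries the charge $\alpha^{1-h}P_w(\eta)$. Let the modulus join $n$ such strings into one, and make one of them very short. Energy conservation pushes its flow parameter to within $O(\alpha)$ of $\pm\frac12$. If $w$ is conserved too, its charge on the short string must stay finite, and this forces a zero of order $h-1$. The stress tensor \eqref{PT} just meets the requirement.

\subsection{No currents above spin two}\label{sec:above}

The proposition constrains only one polynomial per current, and many nonzero currents have $P_w=0$. To exclude them we use the closure of $\fg$, together with the quasi-primary
\be
\Lambda=\Big(L_{-2}^2-\frac35L_{-4}\Big)|0\rangle\,,\qquad \Lambda_0=L_0^2+\frac15L_0+2\sum_{p\geq1}L_{-p}L_p\,.
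\ee
Its zero mode is strictly positive on states of positive weight.

Let $u\in V$ have weight four. Only its component in the Virasoro vacuum module has an expectation value on the cylinder. That component is a combination of the orthogonal states $\Lambda$ and $\partial^2T$, and the derivative does not contribute. Using $\langle\Lambda\rangle_{\rm cyl}=c(5c+22)/2880$ and $\|\Lambda\|^2=c(5c+22)/10$, we get
\be\label{Lambdacyl}
\langle u\rangle_{\rm cyl}=\frac1{288}\,\langle\Lambda|u\rangle\,.
\ee

Now suppose that $\fg$ contains a nonzero quasi-primary $w$ of weight $h\geq\frac52$. We may take it to have definite charge. Its conjugate $w^\dagger$ is in $\fg$, and since $2h-5\geq0$, so is
\be
u=w_{(2h-5)}w^\dagger\,.
\ee
This field is neutral and bosonic and has weight four. Proposition~\ref{prop:zeros} gives $\langle u\rangle_{\rm cyl}=P_u(0)=0$, so $\langle\Lambda|u\rangle=0$ by \eqref{Lambdacyl}.

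On the other hand, $\langle\Lambda|u\rangle$ is the three-point coefficient of the quasi-primaries $\Lambda$, $w$ and $w^\dagger$. By global conformal invariance it equals $\langle w|\Lambda_0|w\rangle$ up to a phase. Therefore
\be
|\langle\Lambda|u\rangle|\geq h\Big(h+\frac15\Big)\|w\|^2>0\,,
\ee
which is a contradiction. So $\fg$ contains no quasi-primary of weight greater than two.

\subsection{Currents of spin two and below}

Suppose that $\fg$ contains a quasi-primary of weight two that is not a multiple of $T$. We show in Appendix~\ref{app:virasoro} that then $T=e+e'$, where $e,e'\in\fg$ are commuting Hermitian Virasoro fields with positive central charges $c_e$ and $c_{e'}$.

The formula for $\bL_0$ in \eqref{modes} applies to each of them. By unitarity,
\be
\bfe_0\geq\frac{c_e}{24}\Big(n-\frac1n\Big)>0\,,\qquad \bfe'_0\geq\frac{c_{e'}}{24}\Big(n-\frac1n\Big)>0
\ee
in the twisted sector. Positive modes annihilate $\cO_g$, since the sector has no states of weight $h\leq0$. Thus \eqref{S} reduces to $\sfs(e)=\bfe_{-1}\cO_g-\bL_{-1}\bfe_0\cO_g$. Using $[\bfe_1,\bfe_{-1}]=[\bfe_1,\bL_{-1}]=2\bfe_0$, and $\bfe_0+\bfe_0'=1$ at weight one, we find
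\be\label{spin2}
\|\sfs(e)\|^2=2\langle\cO_g|\,\bfe_0(1-\bfe_0)\,|\cO_g\rangle=2\langle\cO_g|\,\bfe_0\,\bfe'_0\,|\cO_g\rangle>0\,.
\ee
This contradicts $e\in\fg$. Hence $T$ is the only quasi-primary of weight two in $\fg$.

The formula for the norm in \eqref{spin2} holds for any splitting of $T$, which allows a check. For $X=T^4$, let $e$ be the stress tensor of the four bosons. Then $\bfe_0=\frac34$ on the modulus, so $\|\sfs(e)\|^2=\frac38$. The part of $e$ orthogonal to $T$ has squared norm $\frac23$. The ratio $\frac9{16}$ is the diagonal coefficient found for the bilinear spin-two multiplet in eq.~(6.3) of \cite{GPZ}.

It remains to organize the lower spins. The space $\fg$ is a unitary representation of the global superconformal algebra, so it is an orthogonal sum of multiplets. Two of them are the identity and $(J,G^\pm,T)$. Let $x$ be the unit-normalized bottom component of any other multiplet, with weight $h>0$ and charge $Q$. Above $x$, the quasi-primaries of the multiplet have squared norms
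\be
2h\mp Q\quad\text{at weight } h+\tfrac12\,,\qquad \frac{2h+1}{2h}\,(4h^2-Q^2)\quad\text{at weight } h+1\,.
\ee
They are all orthogonal to $T$, so every nonzero one, including $x$, has weight below two. This leaves $h=\frac12$, or $h=1$ with $Q=\pm2$.

Finally, assume that $V$ has no fields of weight $\frac12$. The weight-one part of $\fg$ is then spanned by $J$ and currents of charge $\pm2$. By unitarity it is a complexified compact Lie algebra. Only multiples of $J$ commute with $J$, so it has rank one and is $u(1)$ or $su(2)$. In the second case the level is $c/6$. This must be a positive integer, so $c=6$ by \eqref{q}. The charged currents are then $U_{\pm1}$, which extend the $\N=2$ algebra to the small $\N=4$ algebra \cite{EOTY}. We have proved our first main result.

\begin{theorem}\label{thm:single}
For any compact unitary $\N=(2,2)$ seed and any modulus \eqref{modulus}, the space $\fg$ has no quasi-primary of weight greater than two, and $T$ is the only one of weight two. It is a sum of global multiplets whose bottom components are $1$, $J$, fields of weight $\frac12$, or currents of weight one and charge $\pm2$.

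If $V$ has no fields of weight $\frac12$, then $\fg$ is spanned by the identity, the $\N=2$ generators and their derivatives. The only possible exception is at $c=6$, where the generators may instead be those of the small $\N=4$ algebra.
\end{theorem}

\section{The chiral algebra of the deformed theory}\label{sec:chiral}

\subsection{Multi-trace currents at finite $N$}

At finite $N$, currents with different numbers of traces mix, and a combination might survive although its terms do not. We now rule this out for spins up to order $N$. Let $\mathcal A$ be the algebra generated by the $\bw$ with $w\in\fg$. Set $h_{\min}=\frac12$ if $V$ has fields of weight $\frac12$, and $h_{\min}=1$ otherwise.

\begin{theorem}\label{thm:multi}
Let $N\geq n$, and let $W$ be a holomorphic field of ${\rm Sym}^N(X)$ of weight
\be\label{bound}
h<(N-n+2)\,h_{\min}\,.
\ee
Then $W$ survives if and only if $W\in\mathcal A$.
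\end{theorem}

\begin{proof}
Elements of $\mathcal A$ survive by Section~\ref{sec:lifting}. For the converse, write $V=\mathbb C1\oplus V_+$, where $V_+$ is the part of positive weight, and call a copy excited if it lies in $V_+$. Let $K$ be the largest number of excited copies in any term of $W$. Since $Kh_{\min}\leq h$, the bound gives $K\leq N-n+1$. We use induction on $K$, the case $K=0$ being trivial.

The terms with $K$ excited copies have the form $\sum_{|I|=K}\omega_I$. Here $\omega\in V_+^{\otimes K}$ is graded symmetric, and $\omega_I$ is $\omega$ placed on the copies in $I$. As $K-1\leq N-n$, we may choose $K-1$ spectators. Project the equation $\cS_gW=0$ onto states in which exactly these spectators are excited. A term of $W$ that contributes has at most one excited copy among the first $n$. If it has none, it is annihilated by $\cS_g$. What is left is
\be
(\sfs\otimes1\otimes\dots\otimes1)\,\omega=0\,.
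\ee
So the first factor of $\omega$ lies in $\fg$, and by symmetry all of them do.

The normal ordered product of $K$ single-trace currents has at most $K$ excited copies, and its part with exactly $K$ is the symmetrized tensor product of the factors. We can therefore subtract from $W$ an element of $\mathcal A$ of weight $h$ that cancels $\omega$. The difference survives and has smaller $K$, so it lies in $\mathcal A$.
\end{proof}

The lifting is not a $1/N$ effect. We show in Appendix~\ref{app:planar} that as $N\to\infty$ at fixed weight, $\gamma$ acts on each excited copy separately as $\frac12\pi^2\lambda^2\,\sfs^\dagger\sfs$. This operator does not depend on $N$, and it is strictly positive on the orthogonal complement of $\fg$.

\subsection{Minimal models and other seeds}

The $ADE$ minimal models have $c=3k/(k+2)<3$. Their chiral algebras consist of the $\N=2$ vacuum module and, in some cases, extra primaries \cite{CIZ}. The extra weights are $k/4$ for the $D$-series with $4\,|\,k$, $1$ for $E_6$, $4$ for $E_7$, and $1,3,7$ for $E_8$. There are thus no fields of weight $\frac12$. Each model has a modulus of the form \eqref{modulus} \cite{Needle}, and the two theorems give:

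\medskip\noindent
{\bf In the symmetric orbifold of any $ADE$ minimal model, a single-trace modulus of twist $n$ lifts every current of spin less than $N-n+2$, except for the $\N=2$ descendants of the vacuum.}
\medskip

At large $N$ this range extends well beyond the black hole threshold $h=cN/24$. The conclusion persists if other moduli are turned on at the same time. Those either lie in other twisted sectors or have spectators with $\bar h>0$, so their contributions to $\cS W$ are orthogonal to the one we have studied.

The bound cannot grow faster than linearly in $N$. The $\N=2$ vacuum module at level $k$ is periodic under flow by $k+2$ units, so $V$ contains the bosonic field $U_{2(k+2)}$. Consider
\be\label{heavy}
W=\big(U_{2(k+2)}\big)^{\otimes N}\,,\qquad h=2k(k+2)N\,,\qquad Q=2kN\,.
\ee
This is an exponential of the total $U(1)$ boson. The modulus is a neutral primary of $\bJ$, so its OPE with $W$ is regular and $W$ survives. Descendants of the vacuum with charge $Q>0$ have $h\geq Q(Q+2)/2$, and \eqref{heavy} violates this for $N\geq3$. The spin of the first extra survivor therefore lies between $N-n+2$ and $2k(k+2)N$.

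The theorems apply equally to other seeds.
\begin{itemize}
\item Tensor products of minimal models have no fields of weight $\frac12$. For $c<6$, any modulus \eqref{modulus} leaves only $\N=2$ descendants in the range \eqref{bound}. This includes the theories of \cite{Stranger} that have a modulus but a fast growing elliptic genus. Their fast growth is not accompanied by any extra light current.
\item For a K3 sigma model, the twist-two modulus preserves the small $\N=4$ algebra. Below spin $N$ nothing else survives, even where the seed has enhanced symmetry.
\item For $T^4$ there are four fields of weight $\frac12$, and the only currents of weight one and charge $\pm2$ are $U_{\pm1}$. Below spin $N/2$ only the algebra generated by the $\N=4$ currents and the center of mass fermions and bosons survives. This proves, in that range, the pattern suggested in \cite{GPZ}.
\end{itemize}

\subsection{Open questions}

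\subsubsection*{A gap that is uniform in the spin}

We have shown that each planar anomalous dimension is positive, but not that they are bounded away from zero as the spin grows. The logarithmic growth indicated in \cite{GPZ} suggests that they are. A proof would give a twist gap at order $\lambda^2$ for all the lifted currents. A large gap at strong coupling, which supergravity requires, is a further and non-perturbative question.

\subsubsection*{Heavy currents}

The proof of Theorem~\ref{thm:multi} needs $n-1$ unexcited copies, and says nothing about currents that excite almost all of them. It is natural to ask whether, for minimal models at large $N$, spectral flows of the vacuum such as \eqref{heavy} and their descendants are the only heavy survivors.

\appendix

\section{Joining strings: Proof of Proposition~\ref{prop:zeros}}\label{app:string}

\subsection{The diagram}

Let $M$ be the space of cover states with $J_0=0$ and the same right-moving weight as $\chi$. Neutral bosonic fields act on $M$, and its $L_0$ eigenspaces are finite-dimensional. For neutral $w$, the states $v$ and $x_w$ of \eqref{conserved} lie in $M$.

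We need a test state in $M$. If the charge \eqref{q} is positive, $G^-_{-1/2}\phi$ is nonzero and is annihilated by all $L_p$ and $J_p$ with $p>0$. If $q=0$, the same holds for $G^-_{-3/2}\phi$. Spectral flow preserves these properties. Flowing by $(n-1)/2$ units gives the nonzero Virasoro and $U(1)$ primary
\be\label{psi}
\psi=G^-_{m-n/2}\,\chi\in M\,,\qquad m=\begin{cases}n-1\,,&q>0\,,\\ n-2\,,&q=0\,.\end{cases}
\ee
Let $\Delta$ be its weight, and $M_\Delta\subset M$ the subspace of that weight.

Choose distinct nonzero points $t_1,\dots,t_n$, and define the Mandelstam map \cite{Mandelstam} $\rho(t)$ by
\be
\rho'(t)=\frac{t^{n-1}}{\prod_i(t-t_i)}=\sum_{i=1}^n\frac{\alpha_i}{t-t_i}\,,\qquad \alpha_i=\frac{t_i^{n-1}}{\prod_{j\neq i}(t_i-t_j)}\,.
\ee
Then $\sum_i\alpha_i=1$. The map describes $n$ strings of (possibly complex) lengths $\alpha_i$ joining into one of unit length. The only zero of $d\rho$ is at $t=0$, where we define a local coordinate $\zeta$ by $\zeta^n=\rho(t)-\rho(0)$. At infinity we use the local coordinate $e^{-\rho}$.

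Choose real numbers $\eta_i$ and set $\sigma=\sum_i\eta_i$. We define a linear map $F:M\to M_\Delta$ by the chiral correlator
\be\label{F}
\langle\psi'|F(x)\rangle=\big\langle\psi'_\sigma\big|\,U_{\eta_1}(t_1)\cdots U_{\eta_n}(t_n)\,\big|x\big\rangle\,,\qquad\psi'\in M_\Delta\,.
\ee
Here $\psi'_\sigma$ is $\psi'$ flowed by $\sigma$ units, and the states at $0$ and $\infty$ are inserted in the local coordinates just chosen.

Both $M$ and the neutral fields factorize into a part built from the free boson $H$ and a part commuting with it. The $U_\eta$ involve only $H$. Thus \eqref{F} is a sum of free boson correlators times inner products, and is well defined for all $\eta_i$. If we also insert a neutral bosonic field $w(t)$, we get a rational function of $t$ whose poles at $0$, $t_i$ and $\infty$ are given by the OPE. The correlator \eqref{F} is only a device for testing the local identity \eqref{conserved}, and need not occur in the orbifold.

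\subsection{Conservation laws}

Insert the one-form $w^{[\rho]}(t)\,d\rho$ in \eqref{F}, with $w$ of weight $h$. It is single valued, because different branches of $\rho$ differ by constants. Changing the local coordinate of $w$ introduces only derivatives of $\rho$ and inverse powers of $\rho'$ \cite{FBZ}, so there are no new poles. The contour integrals are as follows.
\begin{itemize}
\item Near $t=0$ the map is $\rho=\rho(0)+\zeta^n$. By \eqref{cover}, the residue is $F(\bw_{(0)}x)$.
\item Near $t_i$ we have $\rho=\alpha_i\log u$ for a local coordinate $u$, so that $w^{[\rho]}d\rho=\alpha_i^{1-h}\,w^{[\log u]}\,du/u$. The residue is $\alpha_i^{1-h}P_w(\eta_i)F(x)$.
\item A large counterclockwise circle gives the cylinder zero mode of $w$ on the flowed copy of $M_\Delta$. This is the zero mode of $e^{\sigma J_1}w$ on $M_\Delta$. It is a finite matrix $A_w(\sigma)$, polynomial in $\sigma$ and independent of the $t_i$.
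\end{itemize}
The residue theorem gives
\be\label{Ward}
F(\bw_{(0)}x)=\Big(A_w(\sigma)-\sum_{i=1}^n\alpha_i^{1-h}P_w(\eta_i)\Big)F(x)\,.
\ee

For $w=T$ we have $\bw_{(0)}=\bL_{-1}$ and $A_T=\Delta+\frac c6\sigma^2-\frac c{24}$. Impose energy conservation,
\be\label{energy}
\sum_{i=1}^n\frac{\eta_i^2-\frac14}{\alpha_i}=\sigma^2+\frac{6\Delta}c-\frac14\,.
\ee
Then $F(\bL_{-1}x)=0$ for all $x\in M$. For $w\in\fg$, equation \eqref{conserved} now gives $F(\bw_{(0)}v)=0$, and \eqref{Ward} becomes
\be\label{eigen}
A_w(\sigma)\,F(v)=\Big(\sum_{i=1}^n\alpha_i^{1-h}P_w(\eta_i)\Big)F(v)\,.
\ee

\subsection{The amplitude}

To use \eqref{eigen} we must know that $F(v)\neq0$, so we pair it with $\psi$. Both $\chi$ and $\psi$ are Virasoro primaries, and a change of local coordinate only rescales them. In the coordinate $t$, the state $v$ is therefore a nonzero multiple of
\be
\oint_0\frac{dt}{2\pi i}\,\rho'(t)^{-1/2}\,G^-(t)\,\chi\,,\qquad \rho'(t)^{-1/2}\propto t^{-(n-1)/2}\prod_i\Big(1-\frac t{t_i}\Big)^{1/2}\,.
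\ee

Both states are also $U(1)$ primaries. The creation modes in the $U_{\eta_i}$ thus drop out against $\psi$. The annihilation modes drop out against $\chi$, once they are moved through $G^-(t)$. Since $[J_p,G^-(t)]=-t^pG^-(t)$, moving them produces the factor $\prod_i(1-t/t_i)^{-\eta_i}$. Finally, \eqref{psi} gives $\langle\psi|G^-(t)|\chi\rangle=\|\psi\|^2\,t^{n/2-m-3/2}$. Up to a nonzero factor we obtain
\be\label{amp}
\langle\psi|F(v)\rangle\propto\oint_0\frac{dt}{2\pi i}\,\frac1{t^{m+1}}\prod_{i=1}^n\Big(1-\frac t{t_i}\Big)^{\frac12-\eta_i}\,.
\ee

\subsection{A short string}

Fix $t_2,\dots,t_n$ and $\eta_2,\dots,\eta_n$, and let $t_1=\epsilon\to0$. Then $\alpha_1$ is asymptotic to a nonzero multiple of $\epsilon^{n-1}$, and the other $\alpha_i$ have finite nonzero limits. We may take all $t_i$ real. Equation \eqref{energy} reads
\be
\eta_1^2-\frac14=\alpha_1R\,,\qquad R=\sigma^2+\frac{6\Delta}c-\frac14-\sum_{i\geq2}\frac{\eta_i^2-\frac14}{\alpha_i}\,.
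\ee
By the implicit function theorem it has a solution
\be\label{eta1}
\eta_1=-\frac12-\alpha_1\big(R_0+O(\epsilon)\big)\,,
\ee
where $R_0$ is the value of $R$ at $\epsilon=0$ and $\eta_1=-\frac12$. As a polynomial in $\eta_2,\dots,\eta_n$, $R_0$ has linear part $-\sum_{i\geq2}\eta_i$. It is therefore nonzero for generic $\eta_i$.

Next we evaluate \eqref{amp} on this solution. For $m=0$ the integral equals $1$. For $m\geq1$, the exponent of the first factor is $1+O(\epsilon^{n-1})$, so
\be
\Big(1-\frac t\epsilon\Big)^{\frac12-\eta_1}=1-\Big(\frac1\epsilon+O(\epsilon^{n-2})\Big)t+\sum_{j\geq2}O(\epsilon^{n-1-j})\,t^j\,.
\ee
Only powers $j\leq m\leq n-1$ contribute. The integral is thus $-B/\epsilon+O(1)$, where $B$ is the coefficient of $t^{m-1}$ in $\prod_{i\geq2}(1-t/t_i)^{1/2-\eta_i}$. This is a nonzero polynomial in the $\eta_i$, with leading part $(\sum_{i\geq2}\eta_i/t_i)^{m-1}/(m-1)!$.

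Choose $\eta_2,\dots,\eta_n$ so that $R_0\neq0$ and, if $m\geq1$, also $B\neq0$. Then $F(v)\neq0$ for all small $\epsilon\neq0$. By \eqref{eigen}, $\sum_i\alpha_i^{1-h}P_w(\eta_i)$ is an eigenvalue of $A_w(\sigma)$. This matrix stays bounded as $\epsilon\to0$, and so do the terms with $i\geq2$. Hence
\be
P_w(\eta_1)=O(\alpha_1^{h-1})\,.
\ee
Together with \eqref{eta1} and $R_0\neq0$, this shows that $P_w$ vanishes to order at least $h-1$ at $\eta=-\frac12$.

The same argument applies to $v'$ after the relabeling $J\to-J$, $G^+\leftrightarrow G^-$. This sends $\eta\to-\eta$ and gives the zero at $\eta=\frac12$. \qed

\section{Splitting the stress tensor}\label{app:virasoro}

We use an argument familiar from Griess algebras \cite{MN,Miyamoto}. Let $\mathcal B$ be the real space of Hermitian quasi-primaries of weight two in $\fg$, and suppose that $\dim\mathcal B\geq2$. The three-point coefficient $\langle a|b_0|a'\rangle$ is a real symmetric trilinear form on $\mathcal B$. Set $f(u)=\langle u|u_0|u\rangle$.

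Let $\hat T=T/\|T\|$, and let $y\in\mathcal B$ be a unit vector orthogonal to it. Since $L_0=2$ on $\mathcal B$,
\be
f(\cos\vartheta\,\hat T+\sin\vartheta\,y)=\frac2{\|T\|}\Big(1+\frac32\vartheta^2\Big)+O(\vartheta^3)\,.
\ee
The maximum $\mu$ of $f$ on the unit sphere is therefore positive, and is attained at some $u\neq\pm\hat T$. At this point $u_0u-\mu u$ is orthogonal to $\mathcal B$.

Skew-symmetry of the OPE gives $u_1u=0$ and $u_{-1}u=\frac12\partial(u_0u)$. Hence $L_1u_0u=u_1u=0$. Also $u_0u=u_{(1)}u$ is Hermitian and lies in $\fg$. So $u_0u\in\mathcal B$, and $u_0u=\mu u$. The field $e=2u/\mu$ then has the OPE
\be
e(z)e(0)\sim\frac{\|e\|^2}{z^4}+\frac{2e(0)}{z^2}+\frac{\partial e(0)}z\,.
\ee
Moreover $\langle T|e\rangle=\frac12\langle T|e_0|e\rangle=\|e\|^2$, so $T(z)e(0)$ has the same poles. It follows that $e'=T-e$ commutes with $e$ and is also a Virasoro field. The central charges are $2\|e\|^2$ and $2\|e'\|^2$. Both are positive, since $e$ is not a multiple of $T$.

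\section{Large $N$ scaling of the anomalous dimensions}\label{app:planar}

Fix the weight, and let $W=\sum_{|I|=K}\omega_I$ as in the proof of Theorem~\ref{thm:multi}. Then $\|W\|^2=\binom NK\|\omega\|^2$, and $\|\cS W\|=\|\cS_gW\|$ by symmetry.

Decompose $\cS_gW$ according to the set of excited spectators. The terms with $K-1$ of them contribute $\binom{N-n}{K-1}\|(\sfs\otimes1)\omega\|^2$ to the squared norm. Those with fewer contribute $O(N^{K-2})$. Equation \eqref{gamma} then gives
\be
\frac{\langle W|\gamma|W\rangle}{\|W\|^2}=\frac{\pi^2\lambda^2}2\,K\,\frac{\|(\sfs\otimes1)\,\omega\|^2}{\|\omega\|^2}+O(N^{-1})\,.
\ee

If $W'$ has $K'>K$ excited copies, $\cS_gW$ and $\cS_gW'$ overlap only through terms with at most $K-1$ excited spectators. The normalized matrix element of $\gamma$ between them is therefore $O(N^{(K-K')/2})$, and vanishes in the limit. Thus $\gamma$ converges to the sum of $\frac12\pi^2\lambda^2\,\sfs^\dagger\sfs$ over the excited copies.

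\end{document}
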